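\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\cofN}{\operatorname{cof}(\mathcal{N})}
\newcommand{\Hpk}{H_{\mathrm{pk}}}
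\newcommand{\ol}{\overline}

\begin{document}

\title[Sharply Peaking Representations and Compressions]{Sharply Peaking Representations and Compressions without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize fully compressed operator systems with no separability hypothesis and show that they are unique up to unitary equivalence. The uniqueness theorem extends to arbitrary operator spaces. The characterization sharpens that of Davidson and Passer even for tuples: a system is fully compressed exactly when its Hilbert space is spanned by the coordinates of eigenvectors for simple, isolated largest eigenvalues of self-adjoint matrices over the system. Three further conditions are equivalent to full compression in the separable case. We show that these equivalences first fail at densities $2^{\aleph_0}$, $\cofN$ and $\aleph_1$, respectively.
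\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider a unital space of continuous functions which separates the points of a compact set. A set of points computes the norm of every function in the space precisely when its closure contains the Shilov boundary. There is at most one such set from which no point can be deleted, and it consists of the isolated points of the Shilov boundary. This paper concerns the noncommutative form of that statement.

The function space is replaced by an \textit{operator system} $\cS \subset B(H)$, a self-adjoint subspace containing the identity, and the morphisms are the unital completely positive (UCP) maps. Isomorphisms of operator systems are always understood to be unital. Following Arveson \cite{Arv69}, an irreducible representation $\pi$ of $C^*(\cS)$ is a \textit{boundary representation} if it is the only UCP extension of $\pi|_\cS$ to $C^*(\cS)$. The role of the Shilov boundary is played by Hamana's $C^*$-envelope $C^*_e(\cS)$ \cite{Ham79}, the smallest $C^*$-algebra generated by a completely isometric copy of $\cS$. Boundary representations suffice to recover the envelope. This was proved by Arveson \cite{Arv08} for separable systems and by Davidson and Kennedy \cite{DK15} in general.

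Deleting a point corresponds to passing to a smaller subspace, which can be understood in two ways \cite{DDSS, Pas19, DP22}.

\begin{definition}
A closed subspace $G \subseteq H$ is \textit{norming} for $\cS$ if $s \mapsto P_G s|_G$ is completely isometric on $\cS$. The system is \textit{fully compressed} if $H$ is the only norming subspace, and \textit{minimal} if $H$ is the only reducing norming subspace.
\end{definition}

Systems of matrices are determined up to unitary equivalence by minimality \cite{HKM13, Zal17}, and there are related results for compact operators in \cite{Arv70, DDSS, PS19}. The most general theorem of this kind is due to Davidson and Passer \cite[Theorem 2.11 and Corollary 2.12]{DP22}. They showed that a \textit{separable} operator system is fully compressed if and only if its identity representation is the multiplicity-free direct sum of its strongly peaking representations, and they deduced that such a presentation is unique.

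Their proof uses Rosenberg's theorem \cite{Ros53} that a separable $C^*$-algebra with only one irreducible representation is an algebra of compact operators. Naimark's problem asks whether separability can be dropped there. Akemann and Weaver \cite{AW04} found a counterexample under Jensen's diamond principle, and recent preprints of Tanaka \cite{Tan26} and OpenAI \cite{OAI26} give counterexamples in ZFC. As we will see, this makes the characterization by strongly peaking representations false for general operator systems.

The remedy is a finer notion of peaking. Write $S_+$ for the positive part of a self-adjoint operator $S$. We call an irreducible representation $\pi$ of $C^*(\cS)$ \textit{sharply peaking} if, for some self-adjoint $S \in M_n(\cS)$, the operator $\pi(S)_+$ has rank one while $\sigma(S) \le 0$ for all irreducible $\sigma \not\cong \pi$. A \textit{peak vector} is a unit vector $\xi \in H^n$ for which $S_+ = \xi\xi^*$ for some self-adjoint $S \in M_n(\cS)$. Equivalently, $\xi$ is an eigenvector for the largest spectral value of a self-adjoint matrix over $\cS$, and this value is a simple, isolated eigenvalue. The following statements are proved as Theorem \ref{thm:main} and Corollaries \ref{cor:unique} and \ref{cor:spaces}.

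\begin{theorem}\label{thm:intro_main}
For an arbitrary operator system $\cS \subset B(H)$, the following conditions are equivalent.
\begin{enumerate}
\item $\cS$ is fully compressed.
\item The identity representation $\id$ of $C^*(\cS)$ is a direct sum of inequivalent boundary representations, none of which annihilates $C^*(\cS) \cap K(H)$.
\item $\cS$ is minimal, $C^*(\cS) = C^*_e(\cS)$, and $\id$ is a direct sum of irreducible representations whose ranges contain nonzero compact operators.
\item $\id$ is the direct sum of the sharply peaking representations, one from each equivalence class.
\item The coordinates of the peak vectors span a dense subspace of $H$.
\item $C^*(\cS) = C^*_e(\cS)$, and $\id$ is contained in every faithful representation of $C^*(\cS)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Every complete order isomorphism between fully compressed operator systems is implemented by a unitary. Every surjective complete isometry between fully compressed operator spaces has the form $x \mapsto UxV^*$ with $U$ and $V$ unitary.
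\end{corollary}

Conditions (1)--(3) are those of \cite{DP22}, and parts of the argument there, notably $(1) \Rightarrow (2)$, make no real use of separability. Conditions (4) and (5) give new information already for tuples of operators. Their closest antecedents are finite-dimensional. Helton, Klep and Vol\v{c}i\v{c} \cite[Corollary 8.5]{HKV18} showed that a minimal hermitian pencil has one-dimensional kernel at many boundary points of its free spectrahedron. Helton, Klep, McCullough and Vol\v{c}i\v{c} \cite[Proposition 4.2]{HKMV20} characterized ball-minimal tuples of matrices by a spanning condition on such kernels. Those proofs rely on the irreducibility of determinants, for which we substitute a perturbation argument. Condition (6) is in the spirit of Hauser and Matzinger \cite{HM95}, who determined when a $C^*$-algebra has a smallest faithful representation, provided that it is GCR or acts faithfully on a separable space.

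We derive Theorem \ref{thm:intro_main} from a result about all operator systems, Theorem \ref{thm:norming}. It describes the norming subspaces of finite codimension, and it identifies the intersection of all norming subspaces with the closed span of the coordinates of peak vectors.

In section \ref{sec:minimal}, we determine exactly how far three other descriptions of full compression extend.
\begin{itemize}
\item[(P)] $\id$ is the direct sum of the strongly peaking representations, one from each equivalence class.
\item[(G)] $\cS$ is minimal, $C^*(\cS) = C^*_e(\cS)$, and the largest GCR ideal of $C^*(\cS)$ is essential.
\item[(U)] $\cS$ is minimal, $C^*(\cS) = C^*_e(\cS)$, and every complete order isomorphism from $\cS$ onto another system with these two properties is implemented by a unitary.
\end{itemize}
For separable systems, (P) and (G) are equivalent to full compression by \cite[Theorems 2.11 and 3.5]{DP22}. Let $\dens \cS$ be the least cardinality of a norm dense subset of $\cS$, let $\fc = 2^{\aleph_0}$, and let $\cofN$ be the least cardinality of a base for the ideal of Lebesgue null sets. Then $\aleph_1 \le \cofN \le \fc$, and each inequality is consistently strict \cite{BJ95}. Theorems \ref{thm:implications} and \ref{thm:thresholds} give the following.

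\begin{theorem}
An operator system $\cS$ is fully compressed if and only if it satisfies both (P) and (G), and either of these conditions implies (U). Moreover, $\cS$ is fully compressed in each of the following cases.
\begin{enumerate}
\item (P) holds and $\dens \cS < \fc$.
\item (G) holds and $\dens \cS < \cofN$.
\item (U) holds and $\dens \cS < \aleph_1$.
\end{enumerate}
In each case there is a counterexample whose density equals the stated bound.
\end{theorem}

Thus the uniqueness that follows from (P) or (G) survives in every density, although full compression does not. Case (3) says that, among separable minimal systems generating their envelopes, full compression is necessary for uniqueness as well as sufficient. The counterexample for (1) is taken from the preprint \cite{Tan26}, and no other assertion depends on it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharply Peaking Representations and Compressions}\label{sec:main}
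%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $\cS \subset B(H)$ is an operator system on a nonzero Hilbert space and $\cA = C^*(\cS)$. Ideals are closed and two-sided, and we do not distinguish a representation from its matrix ampliations in notation. For $S \in M_n(\cS)$, let $S_G$ be the compression of $S$ to $G^n$. If $S$ is self-adjoint, $\lambda(S)$ denotes the maximum of its spectrum, with $\lambda(S_G) = -\infty$ when $G = \{0\}$. By adding scalars and considering the matrices $\left[\begin{smallmatrix} 0 & X \\ X^* & 0 \end{smallmatrix}\right]$, one sees that $G$ is norming if and only if $\lambda(S_G) = \lambda(S)$ for all self-adjoint matrices $S$ over $\cS$.

We use two sets of known facts, neither of which requires separability.
\begin{itemize}
\item[(A)] For every $S \in M_n(\cS)$, $\|S\|$ is the supremum of $\|\pi(S)\|$ over the boundary representations $\pi$. The intersection of their kernels is the kernel of $\cA \to C^*_e(\cS)$ \cite[Theorem 3.4]{DK15}. When $\cA = C^*_e(\cS)$, a representation is completely isometric on $\cS$ if and only if it is faithful.
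\item[(B)] Let $\cB \subset B(H)$ be a $C^*$-algebra. An irreducible representation which does not annihilate $\cB \cap K(H)$ is contained in the identity representation. If $\cB$ is irreducible and contains a nonzero compact operator, then every nonzero ideal of $\cB$ contains $K(H)$. If an ideal $J$ of $\cB$ is isomorphic to some $K(L)$, then up to equivalence exactly one irreducible representation of $\cB$ is nonzero on $J$, and it is contained in every representation which is nonzero on $J$. See \cite[\S\S I.9--I.10]{Dav96}.
\end{itemize}

The first part of the next definition is due to Arveson \cite[Definition 7.1]{Arv11}.

\begin{definition}
An irreducible representation $\pi$ of $\cA$ is \textit{strongly peaking} if some $S \in M_n(\cS)$ satisfies $\|\pi(S)\| > \sup \|\sigma(S)\|$, where $\sigma$ ranges over the irreducible representations inequivalent to $\pi$ and $\sup \emptyset = 0$. It is \textit{sharply peaking} if there is a self-adjoint $S \in M_n(\cS)$ such that $\pi(S)_+$ has rank one and $\sigma(S) \le 0$ for all such $\sigma$.

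The \textit{peak space} $\Hpk$ is the closed span of the coordinates $\xi_i$ of all unit vectors $\xi \in H^n$, $n \ge 1$, such that $\xi\xi^* = S_+$ for some self-adjoint $S \in M_n(\cS)$.
\end{definition}

\begin{remark}\label{rem:peaking}
A sharply peaking representation is strongly peaking, as witnessed by $S + \|S\| I$. A strongly peaking representation $\pi$ must occur in every family of irreducible representations which completely norms $\cS$, so it is a boundary representation by (A). Moreover, the ideal
\[
 J_\pi := \bigcap \{ \ker \sigma : \sigma \text{ irreducible}, \ \sigma \not\cong \pi \}
\]
is nonzero. Indeed, if $\|\pi(S)\| > r = \sup \|\sigma(S)\|$, then $J_\pi$ contains the entries of $(S^*S - r^2 I)_+ \neq 0$. The restriction of $\pi$ is injective on $J_\pi$ and is its only irreducible representation, so $J_\pi$ is simple. These observations are from \cite[Remark 2.3 and Lemma 2.4]{DP22}.
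\end{remark}

Our first lemma refines the use of the unique extension property in \cite[Lemma 2.9]{DP22}.

\begin{lemma}\label{lem:extension}
A closed subspace $G$ is norming if and only if every boundary representation $\pi$ extends to a representation $\Phi : C^*(\cS, P_G) \to B(H_\pi)$ with $\Phi(P_G) = I$.
\end{lemma}

\begin{proof}
If $G$ is norming, then $P_G s|_G \mapsto \pi(s)$ is UCP, so Arveson's extension theorem extends it to a UCP map $\psi : B(G) \to B(H_\pi)$. Set $\Phi(x) = \psi(P_G x|_G)$. Then $\Phi(P_G) = I$, and $\Phi|_\cA = \pi$ because $\pi$ is a boundary representation. Hence the multiplicative domain of $\Phi$ \cite[Theorem 3.18]{Pau02} contains both $\cA$ and $P_G$.

Conversely, such an extension gives $\|\pi(S)\| \le \|S_G\|$ for every matrix $S$ over $\cS$, and (A) shows that $G$ is norming.
\end{proof}

The next lemma is the main new step. We minimize the multiplicity of the largest eigenvalue over matrices of all sizes, and then use the familiar linearization of words by Schur complements.

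\begin{lemma}\label{lem:multiplicity}
Suppose that a closed subspace $G$ has finite codimension and is not norming. Then there is a self-adjoint $S \in M_n(\cS)$ such that $S_G \le 0$ and $P = S_+$ is a nonzero finite rank projection with $P M_n(\cA) P = \bC P$.
\end{lemma}

\begin{proof}
Let $\cO$ be the nonempty set of self-adjoint matrices $S$ over $\cS$, of any size $n$, with $\lambda(S_G) < \lambda(S)$. If $\lambda(S_G) < c < \lambda(S)$, then the spectral subspace of $S$ for $(c,\infty)$ meets $G^n$ trivially, so it is finite-dimensional. Thus for $S \in \cO$, the number $\lambda(S)$ is an isolated eigenvalue of finite multiplicity. Choose $S \in \cO$ for which this multiplicity $m$ is as small as possible, and translate so that $\lambda(S) = 0$. Let $P$ be the projection onto $\ker S$, and fix $\delta > 0$ such that $\lambda(S_G) \le -\delta$ and the rest of the spectrum of $S$ lies in $(-\infty, -\delta]$.

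Take a scalar $k \times n$ matrix $V$ and a self-adjoint $Y \in M_k(\cS)$ with $\|Y\| < 1$, and put $B = V^*(I - Y)^{-1} V \ge 0$. We claim that $PBP \in \bC P$. For $t > 0$, let $\mu_t = \lambda(S + tB)$, so that $0 \le \mu_t \le t\|B\|$, and define
\[
 S_t = \begin{bmatrix} S - \mu_t I & \sqrt{t}\, V^* \\ \sqrt{t}\, V & Y - I \end{bmatrix} \in M_{n+k}(\cS).
\]
Taking the Schur complement of the lower right corner gives an invertible operator $R_t$ with
\[
 R_t^* S_t R_t = (S + tB - \mu_t I) \oplus (Y - I).
\]
It follows that $\lambda(S_t) = 0$ and $\dim \ker S_t = \dim \ker (S + tB - \mu_t I)$. As $t \to 0$, the matrices $S_t$ converge in norm to $S \oplus (Y - I)$, whose compression to $G^{n+k}$ is bounded above by a negative scalar. Hence $S_t \in \cO$ for small $t$, and the choice of $m$ yields
\[
 \dim \ker (S + tB - \mu_t I) \ge m.
\]
On the other hand, the spectral projection $P_t$ of $S + tB$ for $(-\delta/2, \infty)$ converges to $P$ in norm, so it has rank $m$ for small $t$. Therefore $(S + tB) P_t = \mu_t P_t$. Multiplying on the left by $P$ and using $PS = 0$, we obtain
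\[
 P B P_t = \frac{\mu_t}{t}\, P P_t.
\]
The claim follows by letting $t \to 0$ along a sequence on which $\mu_t / t$ converges.

Now consider the closed subspace $\cL = \{ B \in M_n(\cA) : PBP \in \bC P \}$. Given any self-adjoint $Y \in M_k(\cS)$, apply the claim to $rY$ for small real $r$ and compare coefficients of $r^j$. This shows that $V^* Y^j V \in \cL$, and by polarization $W^* Y^j V \in \cL$ for all scalar $k \times n$ matrices $V, W$. Given $s_1, \ldots, s_j \in \cS$, let $Y \in M_{j+1}(\cS)$ have these elements on the superdiagonal, their adjoints on the subdiagonal, and zeros elsewhere. The $(1, j+1)$ entry of $Y^j$ is $s_1 \cdots s_j$. Taking $V$ and $W$ to be matrix units, we find that $\cL$ contains every matrix with this product in one position and zeros elsewhere. Hence $\cL = M_n(\cA)$, and $\delta^{-1} S + I$ has the required properties.
\end{proof}

Let $\Omega(\cS)$ contain one representative of each class of boundary representations which do not annihilate $\cA \cap K(H)$. A \textit{copy} of $\pi$ is a reducing subspace on which $\cA$ acts by a representation equivalent to $\pi$. By (B), each $\pi \in \Omega(\cS)$ occurs in $\id$ with multiplicity $m_\pi \ge 1$, and $m_\pi$ is finite because $\pi$ is nonzero on a compact operator. The copies of $\pi$ span a reducing subspace $N_\pi \cong H_\pi \otimes \bC^{m_\pi}$, and they are exactly the subspaces $H_\pi \otimes e$ with $e \ne 0$. The spaces $N_\pi$ are mutually orthogonal.

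\begin{lemma}\label{lem:projection}
Let $S \in M_n(\cS)$ be self-adjoint, and suppose that $P = S_+$ is a nonzero finite rank projection with $P M_n(\cA) P = \bC P$. Then there is a sharply peaking $\rho \in \Omega(\cS)$ such that $\rho(P) \neq 0$, $m_\rho = \operatorname{rank} P$, and the range of $P$ lies in $N_\rho^n$.
\end{lemma}

\begin{proof}
Define a state $f$ on $M_n(\cA)$ by $PBP = f(B) P$. For any representation $\sigma$, every unit vector in the range of $\sigma(P)$ induces the state $f$. Choose an irreducible $\rho$ with $\rho(P) \ne 0$. Then the GNS representation of $f$ is the ampliation of $\rho$, so every representation of $\cA$ which does not contain $\rho$ annihilates $P$. Since $\rho$ is irreducible, the relation $P M_n(\cA) P = \bC P$ forces $\rho(P)$ to have rank one. Thus $\rho$ is sharply peaking, and in particular it is a boundary representation. The entries of $P$ lie in $\cA \cap K(H)$, so we may take $\rho \in \Omega(\cS)$. Finally, $P$ vanishes on $(N_\rho^\perp)^n$ and acts on $N_\rho^n$ as the direct sum of $m_\rho$ copies of $\rho(P)$.
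\end{proof}

\begin{theorem}\label{thm:norming}
The following hold for every operator system $\cS \subset B(H)$.
\begin{enumerate}
\item\label{n:copy} A norming subspace contains a copy of every $\pi \in \Omega(\cS)$. For closed subspaces of finite codimension, the converse is also true.
\item\label{n:sharp} Every $\pi \in \Omega(\cS)$ is sharply peaking.
\item\label{n:core} $\Hpk = \bigoplus_{m_\pi = 1} N_\pi$, and this is the intersection of all norming subspaces.
\item\label{n:remove} $\Hpk^\perp$ is spanned by reducing subspaces $R$ such that $\{v\}^\perp$ is norming for every $v \in R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be norming, let $\pi \in \Omega(\cS)$, and let $\Phi$ be given by Lemma \ref{lem:extension}. Then $\Phi$ is an irreducible representation of $\cB = C^*(\cS, P_G)$ which does not annihilate $\cB \cap K(H)$. By (B), there is an isometry $V : H_\pi \to H$ with $bV = V \Phi(b)$ for $b \in \cB$. Its range is a copy of $\pi$, and it lies in $G$ because $P_G V = V$.

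Suppose instead that $G$ has finite codimension and is not norming. Lemmas \ref{lem:multiplicity} and \ref{lem:projection} provide a self-adjoint matrix $S$ and a sharply peaking $\rho \in \Omega(\cS)$ such that
\begin{equation}\label{eq:witness}
 S_G \le 0, \qquad \lambda(\rho(S)) = 1, \qquad S_+ \text{ is a projection of rank } m_\rho .
\end{equation}
In particular, $G$ contains no copy of $\rho$. This proves (\ref{n:copy}).

For (\ref{n:sharp}), fix a unit vector $u \in H_\pi$, and let $G$ be the orthogonal complement of $u \otimes \bC^{m_\pi} \subseteq N_\pi$. This subspace has finite codimension, and $\pi$ is the only member of $\Omega(\cS)$ with no copy in $G$. Hence $G$ is not norming, and the representation $\rho$ in \eqref{eq:witness} is $\pi$.

Let $N = \bigoplus_{m_\pi = 1} N_\pi$. By (\ref{n:copy}), every norming subspace contains $N$. The space $N^\perp$ is spanned by $R_0 = (\bigoplus_\pi N_\pi)^\perp$ together with the copies of those $\pi$ for which $m_\pi \ge 2$. If $v$ belongs to one of these reducing subspaces, then $\{v\}^\perp$ contains a copy of every member of $\Omega(\cS)$, so it is norming. Thus $N$ is the intersection of all norming subspaces, and both (\ref{n:core}) and (\ref{n:remove}) will follow once $N = \Hpk$ is known.

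Applying Lemma \ref{lem:projection} to projections of rank one gives $\Hpk \subseteq N$. Suppose that $v \in N$ is a nonzero vector orthogonal to $\Hpk$. Then $G = \{v\}^\perp$ is not norming, so we may choose $S$ and $\rho$ as in \eqref{eq:witness}. Since $G \supseteq N^\perp$ and $G$ contains no copy of $\rho$, we have $m_\rho = 1$. Hence $S_+ = \xi\xi^*$ for a peak vector $\xi$. Its coordinates lie in $\Hpk \subseteq G$ and $\langle S\xi, \xi \rangle = 1$, which contradicts $S_G \le 0$.
\end{proof}

\begin{example}
Finite codimension is needed in (\ref{n:copy}). For $C[0,1]$ acting on $L^2[0,1]$, the set $\Omega(\cS)$ is empty, but $L^2[0,\frac12]$ is not norming. Also, one cannot remove an arbitrary vector of $\Hpk^\perp$. If $\cS = M_2 \otimes I$ acts on $\bC^2 \otimes \bC^2$, then $\Hpk = \{0\}$, whereas $\{v\}^\perp$ is norming only when $v$ is an elementary tensor.
\end{example}

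\begin{corollary}\label{cor:sharp}
An irreducible representation $\pi$ is sharply peaking if and only if it is strongly peaking and $\pi(\cA)$ contains a nonzero compact operator.
\end{corollary}

\begin{proof}
If $\pi$ is sharply peaking, then the entries of $\pi(S)_+$ are finite rank operators in $\pi(\cA)$, not all zero. For the converse, note that the property of being sharply peaking is unaffected by changing the faithful representation of $\cA$. We may therefore assume that $\id$ contains each irreducible representation exactly once and is their direct sum. Then $J_\pi$ acts only on $H_\pi$, and by Remark \ref{rem:peaking} and (B) it contains $K(H_\pi) \oplus 0$. Hence $\pi$ is equivalent to a member of $\Omega(\cS)$, and Theorem \ref{thm:norming} applies.
\end{proof}

We can now prove the characterization. Besides the results above, it uses Sakai's theorem \cite{Sak66} that a $C^*$-algebra, separable or not, is GCR if all of its representations are of type I.

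\begin{theorem}\label{thm:main}
For an arbitrary operator system $\cS \subset B(H)$ with $\cA = C^*(\cS)$, the following conditions are equivalent.
\begin{enumerate}
\item\label{m:fc} $\cS$ is fully compressed.
\item\label{m:bdry} $\id$ is a direct sum of inequivalent boundary representations, none of which annihilates $\cA \cap K(H)$.
\item\label{m:min} $\cS$ is minimal, $\cA = C^*_e(\cS)$, and $\id$ is a direct sum of irreducible representations whose ranges contain nonzero compact operators.
\item\label{m:sharp} $\id$ is the direct sum of the sharply peaking representations, one from each equivalence class.
\item\label{m:peak} $\Hpk = H$.
\item\label{m:small} $\cA = C^*_e(\cS)$, and $\id$ is contained in every faithful representation of $\cA$.
\end{enumerate}
In this case, $K(H_\pi) \oplus 0 \subseteq \cA$ for every irreducible summand $\pi$ of $\id$.
\end{theorem}

\begin{proof}
$\textbf{(\ref{m:fc})} \Leftrightarrow \textbf{(\ref{m:bdry})} \Leftrightarrow \textbf{(\ref{m:peak})}$: Each condition says that one of the three spaces in Theorem \ref{thm:norming}(\ref{n:core}) is all of $H$.

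$\textbf{(\ref{m:bdry})} \Rightarrow \textbf{(\ref{m:sharp})}$: Every summand is sharply peaking by Theorem \ref{thm:norming}(\ref{n:sharp}), and every sharply peaking representation occurs by Remark \ref{rem:peaking}.

$\textbf{(\ref{m:sharp})} \Rightarrow \textbf{(\ref{m:min})}$: The summands are boundary representations, so $\cA = C^*_e(\cS)$ by (A). Their ranges contain nonzero compact operators by Corollary \ref{cor:sharp}. Since they are inequivalent, every reducing subspace is the sum of some of them, and none can be omitted from a norming family. Thus $\cS$ is minimal.

$\textbf{(\ref{m:min})} \Rightarrow \textbf{(\ref{m:bdry})} \text{ and } \textbf{(\ref{m:small})}$: By minimality, the summands are inequivalent. Fix one and write $\id = \pi \oplus \tau$. Minimality also gives $\ker \tau \ne \{0\}$, so $\pi(\ker \tau)$ is a nonzero ideal of $\pi(\cA)$. By (B), it contains $K(H_\pi)$. Hence $K(H_\pi) \oplus 0$ is an ideal of $\cA$, which is the final assertion of the theorem. As $\cA = C^*_e(\cS)$, some boundary representation is nonzero on this ideal, and it must be equivalent to $\pi$. This proves (\ref{m:bdry}). Likewise, any faithful representation is nonzero on this ideal and so contains $\pi$. Copies of inequivalent irreducible representations are orthogonal, and (\ref{m:small}) follows.

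$\textbf{(\ref{m:small})} \Rightarrow \textbf{(\ref{m:min})}$: The direct sum of all irreducible representations, one from each class, is faithful. It contains $\id$, so $\id$ is a direct sum of inequivalent irreducible representations. A proper subsum does not contain $\id$, hence is not faithful, and so $\cS$ is minimal by (A).

Fix a summand $\pi$, and let $J$ be the intersection of the kernels of all cyclic representations which do not contain $\pi$. Their direct sum does not contain $\pi$ either, so it is not faithful and $J \ne \{0\}$. Every representation of $\cA$ is the direct sum of a multiple of $\pi$ and a representation not containing $\pi$, and the latter annihilates $J$. Since nondegenerate representations of $J$ extend to $\cA$, they are all multiples of $\pi|_J$. By Sakai's theorem, $J$ is GCR, and therefore $\pi(J) \supseteq K(H_\pi)$.
\end{proof}

For uniqueness, only one of the two systems needs to be fully compressed.

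\begin{corollary}\label{cor:unique}
Let $\cS$ be fully compressed, and let $\widetilde{\cS}$ be minimal with $C^*(\widetilde{\cS}) = C^*_e(\widetilde{\cS})$. Then every complete order isomorphism $\phi : \cS \to \widetilde{\cS}$ is implemented by a unitary. This applies in particular when $\widetilde{\cS}$ is fully compressed.
\end{corollary}

\begin{proof}
Both systems generate their envelopes, so $\phi$ extends to a faithful representation of $\cA$. By condition (\ref{m:small}), this representation is equivalent to $\id$ on some reducing subspace. That subspace is norming for $\widetilde{\cS}$, so it is the whole space.
\end{proof}

Since $\Hpk$ is reducing, condition (\ref{m:peak}) is especially simple for irreducible tuples.

\begin{corollary}
Let $T_1, \ldots, T_d$ be self-adjoint operators which together act irreducibly. The operator system they span with $I$ is fully compressed if and only if there are hermitian matrices $A_0, \ldots, A_d$ such that the largest spectral value of $A_0 \otimes I + \sum A_j \otimes T_j$ is a simple, isolated eigenvalue.
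\end{corollary}

Scalar coefficients do not suffice. Four anticommuting self-adjoint unitaries generate $M_4$, but every eigenvalue of a real linear combination of them and $I$ is multiple.

We close the section by removing the unit and the adjoint operation. Call a nonzero operator space $\cX \subset B(H_1, H_2)$ \textit{fully compressed} if the map $x \mapsto P_{G_2} x|_{G_1}$, for closed subspaces $G_i \subseteq H_i$, is completely isometric only when $G_1 = H_1$ and $G_2 = H_2$. As in the theory of boundary representations of operator spaces \cite{FHL18}, we pass to the Paulsen system
\[
 \cS_\cX = \left\{ \begin{bmatrix} \alpha I & x \\ y^* & \beta I \end{bmatrix} : \alpha, \beta \in \bC, \ x, y \in \cX \right\} \subset B(H_2 \oplus H_1).
\]
A complete isometry between operator spaces induces a complete order embedding of their Paulsen systems \cite[Lemma 1.3.15]{BLM04}.

\begin{corollary}\label{cor:spaces}
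A nonzero operator space $\cX$ is fully compressed if and only if $\cS_\cX$ is. Every surjective complete isometry between fully compressed operator spaces has the form $x \mapsto UxV^*$ with $U$ and $V$ unitary.
\end{corollary}

\begin{proof}
By the quoted lemma, $x \mapsto P_{G_2} x|_{G_1}$ is completely isometric exactly when $G_2 \oplus G_1$ is norming for $\cS_\cX$. This gives one implication. If $\cS_\cX$ is not fully compressed, take a nonzero reducing subspace $R$ as in Theorem \ref{thm:norming}(\ref{n:remove}). It is invariant under $I \oplus 0$, so it contains a nonzero vector $v$ from $H_1$ or from $H_2$. Then $\{v\}^\perp$ is a proper norming subspace of the form $G_2 \oplus G_1$.

A surjective complete isometry induces a complete order isomorphism of Paulsen systems, which is implemented by a unitary by Corollary \ref{cor:unique}. This unitary intertwines the projections $I \oplus 0$, so it has the form $U \oplus V$.
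\end{proof}

\begin{remark}
For an operator system, the two meanings of full compression agree. Indeed, suppose that $\Hpk = H$ and that $s \mapsto P_{G_2} s|_{G_1}$ is completely isometric. A peak vector $\xi \in H^n$ belongs to the simple, isolated eigenvalue $\|S\|$ of some positive $S \in M_n(\cS)$. The restriction of $S$ to each $G_i^n$ has norm $\|S\|$, which forces $\xi \in G_i^n$. Hence $G_1 = G_2 = H$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal Operator Systems}\label{sec:minimal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to conditions (P), (G) and (U) from the introduction. Call a representation \textit{minimal faithful} if it is faithful and none of its proper subrepresentations is. Suppose that $\cA = C^*_e(\cS)$. By (A), the minimal presentations of $\cS$ which generate the envelope are the systems $\rho(\cS)$ with $\rho$ a minimal faithful representation of $\cA$. Thus (U) says that $\cA = C^*_e(\cS)$ and that, up to equivalence, $\id$ is the one and only minimal faithful representation.

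A family of nonzero projections in a von Neumann algebra is \textit{order dense} if every nonzero projection dominates a member of the family. Cicho\'n, Kamburelis and Pawlikowski \cite{CKP85} proved that the least cardinality of an order dense family in $L^\infty[0,1]$ is $\cofN$.

\begin{lemma}\label{lem:minimal}
Let $\cS \subset B(H)$ be minimal. Then the commutant $\cA'$ is abelian, and for every nonzero projection $z \in \cA'$ there is a nonzero ideal $J$ of $\cA$ with $J = Jz$. If $\dens \cS < \cofN$, then $\id$ is a direct sum of inequivalent irreducible representations.
\end{lemma}

\begin{proof}
If $\cA'$ were not abelian, it would contain nonzero, orthogonal, equivalent projections $e$ and $f$, and $(I - e)H$ would be norming. For the second assertion, let $J$ be the kernel of the restriction to $(I - z)H$, which is nonzero by minimality.

Let $D$ be a dense subset of the positive cone of $\cA$ with $|D| \le \dens \cS$. For $d \in D$ with $\|d\| > \frac12$, let $q_d \in \cA'$ be the projection onto $\ol{\cA (d - \frac12)_+ H}$. Given $z$ and $J$ as above, take a positive $b \in J$ of norm one and $d \in D$ with $\|d - b\| < \frac12$. Then $0 \ne (d - \frac12)_+ \in J$, so $0 \ne q_d \le z$. Thus the $q_d$ are order dense in $\cA'$.

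Suppose that $\cA'$ is not atomic. Then there is a nonzero projection $z \in \cA'$ such that $\cA' z$ is diffuse and has a faithful normal state. Repeated bisection gives a normal unital embedding $\iota : L^\infty[0,1] \to \cA' z$. For each $q_d \le z$, let $e_d$ be the smallest projection in $L^\infty[0,1]$ with $q_d \le \iota(e_d)$. If $e \neq 0$ is a projection in $L^\infty[0,1]$, then $\iota(e)$ dominates some $q_d$, and so $0 \ne e_d \le e$. The $e_d$ are therefore order dense, and $\dens \cS \ge \cofN$.
\end{proof}

The next lemma gives uniqueness under (G) without a decomposition into irreducible representations, which need not exist. We use the fact that every nonzero GCR algebra contains a nonzero abelian hereditary subalgebra \cite[\S\S 6.1--6.2]{Ped79}.

\begin{lemma}\label{lem:GCR}
If the largest GCR ideal of a unital $C^*$-algebra $\cA$ is essential, then any two minimal faithful representations of $\cA$ are unitarily equivalent.
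\end{lemma}

\begin{proof}
Let $\rho_1$ and $\rho_2$ be minimal faithful representations on $L_1$ and $L_2$, and put $M_i = \rho_i(\cA)''$. Both are multiplicity free by Lemma \ref{lem:minimal}, and quasi-equivalent multiplicity-free representations are equivalent \cite[\S\S 5.3--5.4]{Dix77}. By symmetry, it suffices to show that for every nonzero projection $z \in M_1'$, the restriction of $\rho_1$ to $zL_1$ is not disjoint from $\rho_2$.

Choose a nonzero ideal $J$ with $\rho_1(J) = \rho_1(J) z$. It meets the GCR ideal nontrivially, so it contains a nonzero abelian hereditary subalgebra $\cB = C_0(X)$ of $\cA$. Let $E_i$ be the regular spectral measure of $\rho_i|_\cB$, and put $p_i = E_i(X)$. Then $p_1 \le z$, and $p_i M_i p_i$ is the weak closure of $\rho_i(\cB)$, so it is abelian. By faithfulness, $E_i(O) \ne 0$ for every nonempty open set $O \subseteq X$.

We claim that every nonzero projection $q \in p_i M_i p_i$ dominates some such $E_i(O)$. Since $p_i$ is an abelian projection, $q = w p_i$, where $w$ is the central support of $q$. Choose a nonzero ideal $J'$ with $\rho_i(J') = \rho_i(J') w$. Then $\rho_i(J') q \ne \{0\}$, since otherwise $\rho_i(J')$ would vanish on $\ol{\rho_i(\cA) q L_i} = w L_i$. Hence $ab \ne 0$ for some $a \in J'$ and $b \in \cB$. The element $c = b^* a^* a b$ is nonzero and lies in $J' \cap \cB$. The range projection of $\rho_i(c)$ is $E_i(\{c > 0\})$, and it lies below $w p_i = q$. This proves the claim.

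If $C \subseteq X$ is compact and $E_i(O) \le E_i(C)$, then the open set $O \setminus C$ is $E_i$-null, hence empty. So the claim shows that $E_i(C) \ne 0$ exactly when $C$ has nonempty interior. By inner regularity, $E_1$ and $E_2$ have the same null Borel sets.

Fix a unit vector $\xi \in p_1 L_1$, and let $\mu = \langle E_1(\cdot) \xi, \xi \rangle$. Apply the claim to the support of the vector state of $\xi$ on $p_1 M_1 p_1$. We obtain a nonempty open set $O$ whose $\mu$-null Borel subsets are $E_1$-null, and hence $E_2$-null. If $\eta$ is a unit vector in $E_2(O) L_2$, then $\nu = \langle E_2(\cdot) \eta, \eta \rangle$ is absolutely continuous with respect to $\mu$. Let $\zeta$ be the vector corresponding to $(d\nu/d\mu)^{1/2}$ in $L^2(\mu) \cong \ol{\rho_1(\cB) \xi} \subseteq p_1 L_1$. Then $\zeta$ and $\eta$ induce the same state on $\cB$. If $(e_\alpha)$ is an approximate unit of $\cB$ and $a \in \cA$, then $e_\alpha a e_\alpha \in \cB$, so
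\[
 \langle \rho_1(a) \zeta, \zeta \rangle = \lim_\alpha \langle \rho_1(e_\alpha a e_\alpha) \zeta, \zeta \rangle = \lim_\alpha \langle \rho_2(e_\alpha a e_\alpha) \eta, \eta \rangle = \langle \rho_2(a) \eta, \eta \rangle.
\]
Thus $\zeta \in z L_1$ and $\eta \in L_2$ generate equivalent subrepresentations.
\end{proof}

\begin{theorem}\label{thm:implications}
An operator system is fully compressed if and only if it satisfies both (P) and (G). Each of (P) and (G) implies (U).
\end{theorem}

\begin{proof}
If $\cS$ is fully compressed, then (P) follows from Theorem \ref{thm:main}(\ref{m:sharp}) and Remark \ref{rem:peaking}. The ideals $K(H_\pi) \oplus 0$ generate a GCR ideal which acts nondegenerately on $H$ and is therefore essential. So (G) holds.

Conversely, assume that (G) holds and that $\id$ is a direct sum of irreducible representations, as it is under (P). By Lemma \ref{lem:minimal}, each summand $\pi$ supports a nonzero ideal, and this ideal meets the GCR ideal nontrivially. Hence $\pi$ is nonzero on the GCR ideal, and its range contains $K(H_\pi)$. Theorem \ref{thm:main}(\ref{m:min}) shows that $\cS$ is fully compressed.

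Lemma \ref{lem:GCR} shows that (G) implies (U). Now assume (P). As in the proof of $(\ref{m:sharp}) \Rightarrow (\ref{m:min})$ in Theorem \ref{thm:main}, $\cS$ is minimal and $\cA = C^*_e(\cS)$. Let $\rho$ be a minimal faithful representation on $L$, let $\pi$ be strongly peaking, and let $z$ be the projection onto $\ol{\rho(J_\pi) L} \neq \{0\}$. Suppose that $w \in \rho(\cA)'$ is a nonzero subprojection of $z$, and choose a nonzero ideal $J$ with $\rho(J) = \rho(J) w$. Then $J J_\pi \ne \{0\}$. Since $J_\pi$ is simple, $J \supseteq J_\pi$, and so $w = z$. Therefore $\rho$ is irreducible on $zL$. This subrepresentation is nonzero on $J_\pi$, so it is equivalent to $\pi$. We conclude that $\rho$ contains $\id$, and then $\rho \cong \id$ because $\rho$ is minimal faithful.
\end{proof}

The converse implications need one more lemma. It is a variant of classical arguments of Rosenberg \cite{Ros53} and Dixmier \cite{Dix60}; see also \cite[Proposition 6]{AW04} and \cite[Corollary 5.5.6]{Far19}. We include the proof for the form we need.

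\begin{lemma}\label{lem:tree}
Let $\pi$ be an irreducible representation of a unital $C^*$-algebra $\cA$ with $\dim H_\pi < \fc$ and $\pi(\cA) \cap K(H_\pi) = \{0\}$. Let $J_1, J_2, \ldots$ be ideals, none of which is annihilated by $\pi$. Then there is an irreducible representation $\sigma \not\cong \pi$ with $\ker \sigma \supseteq \ker \pi$ which annihilates none of the $J_n$.
\end{lemma}

\begin{proof}
We may replace $\cA$ by $\pi(\cA)$. Let $\cB$ be a nonzero hereditary subalgebra. Then $\cB \cap J_n$ is nonzero because $J_n$ acts irreducibly, and it is not one-dimensional because $\cA$ contains no rank one projection. A maximal abelian subalgebra of $\cB \cap J_n$ thus has at least two characters. So it contains positive elements $a_0, a_1, b_0, b_1$ of norm one with $a_0 a_1 = 0$ and $a_i b_i = b_i$.

Start with $\cB = \cA$ and $n = 1$, and repeat the construction inside each $\ol{b_i \cA b_i}$ with the next value of $n$. This produces positive elements $a_w \in J_{|w|}$ of norm one, indexed by nonempty binary words, such that $a_{w0} a_{w1} = 0$, and $a_w a_{w'} = a_{w'}$ whenever $w'$ properly extends $w$. Given an infinite binary word, the states which equal $1$ on $a_w$ for all of its initial segments $w$ form a nonempty closed face, by compactness. Choose a pure state in this face. Its GNS representation annihilates no $J_n$. If all of these pure states were vector states of $\pi$, then each corresponding unit vector would be fixed by the $a_w$ along its word. We would obtain $\fc$ orthonormal vectors in $H_\pi$, which is impossible.
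\end{proof}

Taking every $J_n$ to be $J_\pi$ and applying Corollary \ref{cor:sharp}, we obtain the following.

\begin{corollary}\label{cor:small}
A strongly peaking representation of dimension less than $\fc$ is sharply peaking.
\end{corollary}

In particular, the two notions coincide for separable systems, so Theorem \ref{thm:main} contains \cite[Theorem 2.11]{DP22}.

\begin{theorem}\label{thm:thresholds}
An operator system $\cS \subset B(H)$ is fully compressed in each of the following cases.
\begin{enumerate}
\item\label{t:P} (P) holds, and $\dens \cS < \fc$ or $\dim H < \fc$.
\item\label{t:G} (G) holds and $\dens \cS < \cofN$.
\item\label{t:U} (U) holds and $\cS$ is separable.
\end{enumerate}
On the other hand, there are systems of densities $\fc$, $\cofN$ and $\aleph_1$ which satisfy (P), (G) and (U), respectively, and are not fully compressed.
\end{theorem}

\begin{proof}
$\textbf{(\ref{t:P})}$: An irreducible summand of $\id$ has dimension at most $\min\{\dens \cS, \dim H\}$. Apply Corollary \ref{cor:small} and Theorem \ref{thm:main}(\ref{m:sharp}).

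$\textbf{(\ref{t:G})}$: By Lemma \ref{lem:minimal}, $\id$ is a direct sum of irreducible representations. The second paragraph of the proof of Theorem \ref{thm:implications} then applies.

$\textbf{(\ref{t:U})}$: Again $\id$ is a direct sum of inequivalent irreducible representations. By Theorem \ref{thm:main}(\ref{m:min}), it suffices to rule out a summand $\pi$ whose range contains no nonzero compact operator. Let $D$ be a countable dense subset of the positive cone of $\cA$. Apply Lemma \ref{lem:tree} to the ideals generated by $(d - \frac12)_+$, where $d \in D$ and $\|\pi(d)\| > \frac12$. The resulting representation $\sigma \not\cong \pi$ has the same kernel as $\pi$. Otherwise, there would be a positive $b \in \ker \sigma$ with $\|\pi(b)\| = 1$, and any $d \in D$ with $\|d - b\| < \frac12$ would satisfy $\|\pi(d)\| > \frac12$ and $\sigma((d - \frac12)_+) = 0$.

By minimality, no other summand of $\id$ has kernel $\ker \pi$. Replacing $\pi$ by $\sigma$ therefore gives another direct sum of inequivalent irreducible representations, and it leaves the kernel of every subsum unchanged. The new representation is minimal faithful and does not contain $\pi$, contrary to (U).

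The counterexamples are given below.
\end{proof}

\begin{example}
By \cite[Theorem 1.1]{Tan26}, there is in ZFC a unital, simple, infinite-dimensional $C^*$-algebra $\cB$ with exactly one irreducible representation $\pi$ up to equivalence, and with a faithful representation on a separable space. In particular, $\dens \cB \le \fc$. (Under the diamond principle, the algebra of \cite[Theorem 5]{AW04} serves equally well.) Let $\cS = \pi(\cB) \oplus \bC$ act on $H_\pi \oplus \bC$. There are two irreducible representations, and the two central projections show that both are strongly peaking. So (P) holds. However, $\pi(\cB)$ contains no nonzero compact operator, and hence $\cS$ is not fully compressed. By Theorem \ref{thm:thresholds}(\ref{t:P}), its density is exactly $\fc$.

The appeal to Naimark's problem cannot be avoided. If (P) holds and $\cS$ is not fully compressed, then some strongly peaking $\pi$ has no nonzero compact operators in its range, and $J_\pi$ is a counterexample to that problem.
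\end{example}

\begin{example}
Choose an order dense family of $\cofN$ projections in $L^\infty[0,1]$, and let $\cS$ be the unital $C^*$-algebra which they generate on $L^2[0,1]$. Every projection in $L^\infty[0,1]$ is a supremum of members of the family, so $\cS'' = \cS' = L^\infty[0,1]$. The reducing subspaces are thus the spaces $L^2(E)$, and each proper one is annihilated by a member of the family. Hence $\cS$ is minimal. It is a commutative $C^*$-algebra, so (G) holds. Since $\id$ has no irreducible subrepresentation, $\cS$ is not fully compressed. By Theorem \ref{thm:thresholds}(\ref{t:G}), its density is exactly $\cofN$. Note that here, in contrast to (P), separability of the Hilbert space does not help.
\end{example}

The last example is built from copies of the compact operators acting on initial segments of a tensor product. Algebras of this general kind are classical; compare \cite{BKL72}. The point here is the effect of taking the length to be $\omega_1$.

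\begin{example}
Let $H$ have an orthonormal basis $\{\delta_F\}$ indexed by the finite subsets of $\omega_1$. For $\gamma < \omega_1$, the splitting $F \mapsto (F \cap \gamma, F \setminus \gamma)$ gives a factorization $H = H_\gamma \otimes H^\gamma$, where $H_\gamma$ is separable and $H^\gamma$ is infinite-dimensional. Let $\cK_\gamma = K(H_\gamma) \otimes I$, with matrix units $e^\gamma_{E,F}$ indexed by finite sets $E, F \subseteq \gamma$. Then $\cK_0 = \bC I$. For $\beta \le \gamma$, the algebra $\cK_\beta$ is a nondegenerate subalgebra of $B(H_\gamma) \otimes I$, so $\cK_\beta \cK_\gamma$ spans a dense subspace of $\cK_\gamma$. Hence the closed span $\cS = \cA$ of all the $\cK_\gamma$ is a unital $C^*$-algebra of density at most $\aleph_1$.

As $\gamma \to \omega_1$, the operators $e^\gamma_{E,F}$ converge strongly to $\delta_E \delta_F^*$, so $\cA$ is irreducible and $\cS$ is minimal. Each $a \in \cA$ belongs to $B(H_\gamma) \otimes I$ for all sufficiently large $\gamma$. Thus $\cA$ contains no nonzero compact operator, and $\cS$ is not fully compressed.

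To verify (U), let $\rho$ be a minimal faithful representation on $L$. Any two nonzero ideals of $\cA$ intersect nontrivially, so in any decomposition $\rho = \rho_1 \oplus \rho_2$ one summand is faithful. Hence $\rho$ is irreducible. The product relations above show that $\ol{\rho(\cK_\gamma) L}$ is a nonzero invariant subspace, so it equals $L$. That is,
\[
 \sum_{F \subseteq \gamma} \rho(e^\gamma_{F,F}) = I \qquad \text{for all } \gamma < \omega_1 .
\]
Fix a unit vector $\xi \in L$. For each countable limit ordinal $\gamma$, choose a finite set $F_\gamma \subseteq \gamma$ with $\rho(e^\gamma_{F_\gamma, F_\gamma}) \xi \ne 0$. Since $\sup F_\gamma < \gamma$, Fodor's pressing down lemma gives an $\alpha < \omega_1$ with $\sup F_\gamma = \alpha$ for uncountably many $\gamma$. There are only countably many finite subsets of $\alpha + 1$, so a single set $F$ equals $F_\gamma$ for uncountably many $\gamma$.

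The projections $q_\gamma = \rho(e^\gamma_{F,F})$, for $\gamma > \alpha$, are decreasing, and so $q_\gamma \xi \neq 0$ for all of them. A nonincreasing real function on $\omega_1$ is eventually constant. Applying this to $\|q_\gamma \xi\|$, we find a vector $\eta \ne 0$ with $q_\gamma \xi = \eta$ for all large $\gamma$. Given $a \in \cA$, for large $\gamma$ we have
\[
 e^\gamma_{F,F} \, a \, e^\gamma_{F,F} = \langle a \delta_F, \delta_F \rangle \, e^\gamma_{F,F},
 \qquad \text{and hence} \qquad
 \langle \rho(a) \eta, \eta \rangle = \langle a \delta_F, \delta_F \rangle \|\eta\|^2 .
\]
The irreducible representations $\rho$ and $\id$ share a vector state, so they are equivalent. Thus (U) holds, and by Theorem \ref{thm:thresholds}(\ref{t:U}) the density of $\cS$ is exactly $\aleph_1$.
\end{example}

\end{document}
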